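\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\cZ}{{\mathcal Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}
\title[Conditions for the thermodynamic limit in FES]{Necessary and sufficient conditions for the thermodynamic limit of fractional exclusion statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine which exclusion statistics parameters give thermodynamic results that are independent of the division of the states into species. For finitely many species I find all the splittings that preserve the equilibrium populations. For almost every statistics matrix they are those that obey two linear rules, one of which contains the proportionality conjectured by Anghel (J. Phys. A {\bf 40}, F1013, 2007). For a quasi-continuous system with uniformly bounded parameters, I prove that the densities of particles and of available states in the dilute gas have a limit if and only if the parameters are asymptotically the cell averages of one linear operator. This operator may be singular, non-symmetric and of either sign. In the absence of condensation, the pressure calculated from the full partition function then converges at all temperatures. Its limit obeys a variational principle that remains valid where the known integral equation fails.
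\end{abstract}
\maketitle

\section{Introduction}

In the fractional exclusion statistics (FES) of Haldane \cite{Haldane}, the number of states available to each species depends linearly on the particle numbers. The thermodynamics of such gases was worked out by Wu \cite{Wu} and Isakov \cite{Isakov}. It has been used for Bethe ansatz models \cite{BernardWu}, for one-dimensional interacting gases \cite{MurthyShankar} and for the quasiparticles of quantum Hall liquids \cite{SuWuYang}.

The species are often cells obtained by coarse-graining, and their choice should have no physical effect. Anghel observed that it does have one if the mutual parameters are kept fixed when a cell is split \cite{A07}; see also the exchange \cite{Comment}. He conjectured that these parameters are proportional to the dimension of the cell on which they act, and obtained from this an integral equation for the populations. He later derived more general splitting rules from the counting of available states \cite{A09}. The conjecture was then regarded as an ansatz, to which the quantum Hall liquid is an exception \cite{A10}. Liu \etal \cite{Liu} found two kinds of mergers of species that confirm these rules, and suggested that sufficient conditions for splitting are model specific.

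These works compare most probable configurations or treat particular models. Rigorous results exist for related problems: the Yang--Yang formula \cite{YangYang} was justified by large deviations for the delta Bose gas \cite{DLP}, and existence and uniqueness are known for certain Bethe ansatz equations \cite{HR}. To my knowledge there is no necessary and sufficient condition for the existence of the thermodynamic limit in FES.

I will give such conditions here. Theorem \ref{T1} classifies all the consistent splittings of a finite set of species, and theorem \ref{T2} characterizes the quasi-continuous systems that have a limit. Theorem \ref{T3} proves the convergence of the pressure at all temperatures, without assuming any ansatz or any continuity of the parameters. Throughout the paper the parameters are independent of the populations, and the dimension of a species is its bare dimension.

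\section{Thermodynamic consistency in FES}\label{consistency}

Let the species $i\in I$, with $I$ finite, have dimensions $G_i>0$ and contain $N_i$ particles. For real parameters $\alpha_{ij}$, the number of configurations is \cite{Wu}
\begin{equation}\label{W}
W=\prod_i\frac{(N_i+Y_i)!}{N_i!\,Y_i!},\qquad
Y_i=G_i-1-\sum_j\alpha_{ij}(N_j-\delta_{ij}),
\end{equation}
where $Y!=\Gamma(Y+1)$. As in \cite{A07}, a configuration is admissible only if no $Y_i$ is negative. I write $h_i=\beta(\mu_i-\epsilon_i)$ and $z_i=\rme^{h_i}$. The partition function $\cZ$ is the sum of $W\exp(\sum_ih_iN_i)$ over the admissible configurations.

Put $L=\sum_iG_i$ and $\sigma_i=G_i/L$, and define the operators
\begin{equation}\label{A}
(Ax)_i=\sum_j\alpha_{ij}\frac{G_j}{G_i}\,x_j,\qquad (A^*u)_j=\sum_i\alpha_{ij}u_i .
\end{equation}
They are adjoint with respect to the weights $\sigma_i$. Populations $x_i=N_i/G_i$ leave, to leading order, $y=1-Ax$ available states per bare state. I call $x$ admissible if $x\ge0$ and $y\ge0$. The equilibrium populations, denoted by $n$, maximize
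\begin{eqnarray}
F(x)=\sum_i\sigma_i\,[f(x_i,y_i)+h_ix_i],\label{F}\\
f(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y,\nonumber
\end{eqnarray}
over the admissible $x$, and I call $P=\sup F$ the pressure. The relation to $\cZ$ is proved in section \ref{limit}. The function $f$ is continuous, concave, increasing in each variable and homogeneous of degree one. In particular, $F$ is concave.

For $x,y>0$, with all functions taken componentwise,
\begin{equation}\label{grad}
\fl \frac1{\sigma_j}\frac{\partial F}{\partial x_j}=h_j-\ln x_j+\Lambda_j(x),\qquad
\Lambda(x)=\ln(x+y)-A^*\ln\frac{x+y}{y}.
\end{equation}
Wu's equations are therefore $z=\Phi(n)$, where $\Phi(x)=x\,\rme^{-\Lambda(x)}$. Below, $\|\cdot\|$ is the supremum norm or the associated operator norm.

\begin{lemma}\label{dilute}
Let $\|A\|,\|A^*\|\le C$. There is an $r>0$, depending only on $C$, with the following properties. On the complex ball $\|x\|<2r$, the map $\Lambda$ is holomorphic and $\|\Lambda\|\le1$. On $\|x\|\le r$, the map $\Phi-{\rm id}$ has Lipschitz constant at most $1/4$. For $\|z\|\le r/2$ there is a unique $n=\Phi^{-1}(z)$ with $\|n\|\le r$. The map $\Phi^{-1}-{\rm id}$ has Lipschitz constant at most $1/3$, and $n=z+O(\|z\|^2)$ with a constant depending only on $C$. If $z>0$, then $n$ is the only maximizer of $F$.
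\end{lemma}
\begin{proof}
Take a ball on which $\|x\|+\|Ax\|<1/2$. There $\Lambda$ is holomorphic and $\Lambda(x)=O(\|x\|)$. By Cauchy's estimate, the derivative of $\Phi(x)-x$ is $O(\|x\|)$. All constants depend only on $C$. The statements about $\Phi^{-1}$ follow by applying the contraction principle to $x\mapsto z+x-\Phi(x)$. For $z>0$, the point $n=z\,\rme^{\Lambda(n)}$ is an interior stationary point of a concave function, hence a maximizer. A second maximizer would give a segment of stationary points starting at $n$, which contradicts the injectivity of $\Phi$.
\end{proof}

I call $z$ \textit{dilute} if $\inf z>0$ and $\sup z<r/2$. When several systems are compared I use the same $C$ for all of them.

Let us now split each species $i$ into subspecies $a\in i$, with $G_a>0$ and $\sum_{a\in i}G_a=G_i$. The subspecies inherit the fugacity $z_i$ and have arbitrary parameters $\alpha'_{ab}$. A prime will always refer to the split system. Two rules will play a role:
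\begin{eqnarray}
\sum_{a\in i}\alpha'_{ab}=\alpha_{ij}\qquad\mbox{for all } b\in j,\label{col}\\
\sum_{b\in j}\alpha'_{ab}\frac{G_b}{G_a}=\alpha_{ij}\frac{G_j}{G_i}\qquad\mbox{for all } a\in i.\label{row}
\end{eqnarray}
When a single species is split, (\ref{col}) is the set of rules of \cite{A09}. It has the form of the lumpability condition for Markov chains \cite{KS}. If $j$ is not split, (\ref{row}) reads $\alpha'_{aj}=\alpha_{ij}G_a/G_i$, which is the proportionality conjectured in \cite{A07}.

Two examples show that (\ref{col}) is neither sufficient nor necessary. Both start from two species with $G_0=G_1$ and
\begin{equation}\label{ex}
\alpha_{00}=\alpha_{11}=\alpha_{10}=1,\qquad\alpha_{01}=0 .
\end{equation}
The entropy is then multinomial, and $n_i=z_i/(1+z_0+z_1)$.

First, split species 1 into equal halves $1a$ and $1b$. Let all direct parameters be 1, and let $\alpha'_{1a,0}=1$ be the only nonzero mutual parameter. Rule (\ref{col}) holds. Maximizing at fixed $x_0$ gives
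\[
x_{1a}=(1-2x_0)\frac{z_1}{1+z_1},\qquad x_{1b}=\frac{z_1}{1+z_1},
\]
so the two populations differ at all fugacities. The remaining function of $x_0$ is the same as before the splitting, but it is now restricted to $x_0\le1/2$. Hence the pressure also changes when $z_0>1+z_1$.

Second, split both species into equal halves. Give the two first halves the matrix (\ref{ex}) and the two second halves its transpose, with no exclusion between the two pairs. Each pair has the populations $z_i/(1+z_0+z_1)$, although both (\ref{col}) and (\ref{row}) are violated.

To find all the consistent splittings, I attach vectors of ${\mathbb R}^I$ to the species and to the subspecies:
\[
(q_i)_j=\alpha_{ij}\frac{G_j}{G_i},\qquad (p_a)_j=\sum_{b\in j}\alpha'_{ab}\frac{G_b}{G_a}.
\]
Let $e_i$ be the unit vectors, put $e_a=e_i$ for $a\in i$, and denote by $[p]$ the unit point mass at $p$. I define the signed measures
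\begin{eqnarray}
M_j=[q_j-e_j]+\sum_i\alpha_{ij}\,([q_i]-[q_i-e_i]),\label{M}\\
M'_b=[p_b-e_b]+\sum_a\alpha'_{ab}\,([p_a]-[p_a-e_a]).\nonumber
\end{eqnarray}
For $x\in{\mathbb R}^I$, let $\hat x$ be its lift, $\hat x_a=x_i$ for $a\in i$. Then
\begin{equation}\label{LM}
\fl \Lambda_j(x)=\int\ln(1-p\cdot x)\,\rmd M_j(p),\qquad
\Lambda'_b(\hat x)=\int\ln(1-p\cdot x)\,\rmd M'_b(p).
\end{equation}

\begin{theorem}\label{T1}
The following statements are equivalent, and a splitting that satisfies them is called consistent.

(a) For all dilute $z$, each subspecies has the population of its species: $n'=\hat n$.

(b) $M'_b=M_j$ for all $j$ and all $b\in j$.

(c) For all $h$ we have $P'=P$, and the lift of every maximizer of $F$ maximizes $F'$.
\end{theorem}
\begin{proof}
Assume (a). The dilute populations fill an open subset of ${\mathbb R}^I$, on which $\Lambda'_b(\hat x)=\Lambda_j(x)$. By analyticity this equality holds near $x=0$. Expanding (\ref{LM}), we find that $\nu=M'_b-M_j$ satisfies $\int(p\cdot v)^m\rmd\nu=0$ for all $v$ and all $m\ge1$. This also holds for $m=0$, since both measures have total mass one. Choose $v$ so that $p\cdot v$ separates the finitely many atoms of $\nu$. The Vandermonde determinant then gives $\nu=0$, which is (b).

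Assume (b). The derivative of $F$ along a line is
\[
\sum_i\sigma_i\left\{\dot x_i\,[h_i+\ln(1+y_i/x_i)]+\dot y_i\ln(1+x_i/y_i)\right\}.
\]
It tends to $-\infty$ if the line approaches, from the interior, a boundary point at which $x>0$. The same is true for $F'$.

Let $\Delta$ be the set on which $x>0$ and $y>0$. If $x\in\Delta$ and $y'(\hat x)>0$, then (\ref{grad}) and (\ref{LM}) give
\begin{equation}\label{eqgrad}
\frac1{\sigma_b}\frac{\partial F'}{\partial x_b}(\hat x)=\frac1{\sigma_j}\frac{\partial F}{\partial x_j}(x),\qquad b\in j .
\end{equation}
So, for $x\in\Delta$, the functions $F'(t\hat x)$ and $F(tx)$ have the same derivative from $t=0$ until a component of $y'$ vanishes. This cannot happen at any $t\le1$, because one derivative would diverge and the other would not. Therefore (\ref{eqgrad}) and $F'(\hat x)=F(x)$ hold throughout $\Delta$. By continuity, every admissible $x$ has an admissible lift with $F'(\hat x)=F(x)$. In particular $P'\ge P$.

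Now let $x'$ be admissible in the split system, and put $\bar x_i=\sum_{a\in i}G_ax'_a/G_i$. Fix $x^0\in\Delta$, and let $x^t=x^0+t(\bar x-x^0)$ and $\gamma(t)=F(x^t)$. The concavity of $F'$ and (\ref{eqgrad}) give
\[
F'(x')\le\gamma(t)+(1-t)\,\dot\gamma(t)\qquad\mbox{as long as }x^t\in\Delta .
\]
If $\bar x$ were not admissible, the segment would reach the boundary at some $t<1$, with $x^t>0$. The right-hand side would then tend to $-\infty$, which is impossible. Thus $\bar x$ is admissible. Using $\dot\gamma(t)\le\dot\gamma(0)$ and letting $t\to1$, we obtain $F'(x')\le F(\bar x)$. This proves (c).

Finally, (c) implies (a) by the uniqueness in lemma \ref{dilute}.
\end{proof}

I call a system \textit{resonant} if $q_i-q_j\in{\mathbb Z}^I$ for some $i\ne j$. For given dimensions, the resonant matrices form a set of measure zero. The matrix (\ref{ex}) belongs to it.

\begin{corollary}
A splitting that satisfies (\ref{col}) and (\ref{row}) is consistent. For a non-resonant system there are no other consistent splittings.
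\end{corollary}
\begin{proof}
Rule (\ref{row}) says that $p_a=q_i$ for $a\in i$. When it holds, condition (b) becomes
\[
\sum_i\Big(\sum_{a\in i}\alpha'_{ab}-\alpha_{ij}\Big)([q_i]-[q_i-e_i])=0 ,\qquad b\in j.
\]
Taking first moments shows that this is equivalent to (\ref{col}).

It remains to derive (\ref{row}) from (b) for a non-resonant system. Modulo ${\mathbb Z}^I$, the measures (\ref{M}) reduce to $[q_j]$ and $[p_b]$. Hence $p_b-q_j\in{\mathbb Z}^I$ for $b\in j$. Define
\[
T=\sum_iG_i([q_i]-[q_i-e_i]),\qquad T'=\sum_aG_a([p_a]-[p_a-e_a]).
\]
Multiplying these measures by the $j$th coordinate function gives $G_jM_j$ and $\sum_{b\in j}G_bM'_b$, respectively. By (b), $T$ and $T'$ thus agree away from the origin. Both have mass zero, so $T=T'$.

Restrict this equality to $q_j+{\mathbb Z}^I$. Only species $j$ and its subspecies contribute, and we find that $\sum_{b\in j}G_b[p_b]-G_j[q_j]$ is invariant under translation by $e_j$. Since its support is finite, it vanishes. All $G_b$ are positive, so $p_b=q_j$.
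\end{proof}

For almost every statistics matrix, therefore, the proportionality of \cite{A07}, in the averaged form (\ref{row}), is forced by the equilibrium populations alone.

\subsection{Large systems}

Let $K$ be the space of quantum numbers and $\sigma$ the density of states, normalized to $\sigma(K)=1$. A \textit{division} $\tau$ is a finite partition of $K$ into measurable cells $V_i$ of positive measure. The cell $V_i$ is a species of dimension $G_i=L\sigma(V_i)$. The function $h\in L^\infty(K)$ is given, and $h_i$ is its average over $V_i$.

A \textit{prescription} assigns a matrix $\alpha^\tau_{ij}$, independent of $L$, to every division. No relation between the matrices of different divisions is assumed. I identify vectors with step functions, and denote by $E_\tau$ the operator that averages over the cells. The operators (\ref{A}), preceded by $E_\tau$, then define operators $A_\tau$ and $A^*_\tau$ on $L^\infty$. I consider only \textit{bounded} prescriptions, for which $\|A_\tau\|,\|A^*_\tau\|\le C$, that is,
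\begin{equation}\label{bounded}
\sum_j|\alpha^\tau_{ij}|\frac{G_j}{G_i}\le C,\qquad\sum_i|\alpha^\tau_{ij}|\le C .
\end{equation}
The analytic part of lemma \ref{dilute} holds on $L^\infty$, with the same proof.

Limits in $\tau$ are taken under refinement: a quantity converges if for every $\varepsilon>0$ there is a division $\tau_0$ such that it lies within $\varepsilon$ of its limit for \textit{all} refinements of $\tau_0$. For example, $\|E_\tau x-x\|\to0$ for each $x\in L^\infty$, as one sees by constructing $\tau_0$ from level sets of $x$.

By an \textit{exclusion operator} I mean a bounded operator $A$ on $L^\infty$ that has an adjoint $A^*$ bounded on $L^\infty$, so that $\int uAx\,\rmd\sigma=\int xA^*u\,\rmd\sigma$. Its cell averages,
\begin{equation}\label{avg}
\alpha^\tau_{ij}=\frac1{\sigma(V_j)}\int_{V_i}A1_{V_j}\,\rmd\sigma ,
\end{equation}
form a bounded prescription, with $A_\tau=E_\tau AE_\tau$. The operator
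\begin{equation}\label{ansatz}
(Ax)(k)=a(k)x(k)+\int b(k,k')x(k')\,\rmd\sigma(k')
\end{equation}
gives $\alpha_{ij}=a_i\delta_{ij}+G_ib_{ij}/L$, which is the ansatz of \cite{A07,A10}. The local matrices of the quantum Hall liquid are also exclusion operators, as are couplings of $k$ to $-k$ and convolutions with finite signed measures on a torus.

For a set $V$ that is a union of cells, consider the step functions
\begin{equation}\label{RS}
R^\tau_i(V)=\sum_{V_j\subset V}\alpha^\tau_{ij}\frac{G_j}{G_i},\qquad
S^\tau_j(V)=\sum_{V_i\subset V}\alpha^\tau_{ij}.
\end{equation}
Their convergence is the asymptotic form of the rules (\ref{row}) and (\ref{col}).

\begin{theorem}\label{T2}
For a bounded prescription the following statements are equivalent.

(a) For every dilute $z=\rme^h$, the equilibrium densities of particles, $n_\tau$, and of available states, $y_\tau$, converge uniformly.

(b) For every measurable $V$, both $R^\tau(V)$ and $S^\tau(V)$ converge uniformly.

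(c) There is an exclusion operator $A$ such that $A_\tau x\to Ax$ and $A_\tau^*x\to A^*x$ uniformly, for every $x\in L^\infty$.

The cell averages (\ref{avg}) of any exclusion operator satisfy these statements.

If only $n_\tau$ is known to converge in (a), then $R^\tau(V)$ converges uniformly modulo integers. In this case (a)--(c) hold provided that $\limsup_{\tau,\tau'}\|R^\tau(V)-R^{\tau'}(V)\|<1$ for every $V$.
\end{theorem}
\begin{proof}
We have $R^\tau(V)=A_\tau1_V$ and $S^\tau(V)=A_\tau^*1_V$. Step functions are dense in $L^\infty$, so (\ref{bounded}) makes (b) and (c) equivalent. The cell averages satisfy (c) because $E_\tau x\to x$ uniformly for every $x$.

Assume (c), and let $\Phi$ be the map constructed from $A$. Then $\Phi_\tau(x)\to\Phi(x)$ for every $x$ with $\|x\|\le r$. Put $n=\Phi^{-1}(z)$ and $z_\tau=\exp(E_\tau h)$. By lemma \ref{dilute},
\[
\|n_\tau-n\|\le\frac43\,\|z_\tau-\Phi_\tau(n)\|\to0 .
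\]
It follows that $y_\tau=1-A_\tau n_\tau\to1-An$, which proves (a).

Assume (a). Let $\zeta$ be a positive step function, and take the fugacity $t\zeta$ with $t>0$ small. Put $u_\tau=\ln(1+n_\tau/y_\tau)$. For all sufficiently fine $\tau$, the equilibrium equations read
\[
A_\tau n_\tau=1-y_\tau,\qquad A^*_\tau u_\tau=\ln(t\zeta)+\ln(1+y_\tau/n_\tau).
\]
Both right-hand sides converge, since $n_\tau\ge t\zeta/\rme$. By lemma \ref{dilute}, both $n_\tau$ and $u_\tau$ equal $t\zeta+O(t^2)$, uniformly in $\tau$. Hence
\[
\limsup_{\tau,\tau'}\left(\|(A_\tau-A_{\tau'})\zeta\|+\|(A^*_\tau-A^*_{\tau'})\zeta\|\right)=O(t).
\]
The left-hand side does not depend on $t$, so it is zero. The choices $\zeta=1$ and $\zeta=1+1_V$ give (b).

Finally, assume only that $n_\tau$ converges. Then $\Psi(z)=\lim\Phi_\tau^{-1}(z)$ exists for dilute $z$, and $\Psi-{\rm id}$ is a contraction. The image $U$ of the dilute fugacities under $\Psi$ is therefore open in the real space $L^\infty$. For $x=\Psi(z)$ we have
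\[
\|\Phi_\tau(x)-z\|\le\frac54\,\|x-\Phi_\tau^{-1}(z)\|\to0 ,
\]
so $\Lambda_\tau(x)=\ln[x/\Phi_\tau(x)]$ converges for $x\in U$.

I now use Vitali's theorem in the following form \cite{AN}. If a uniformly bounded net of holomorphic functions, from a plane domain to a Banach space, converges on a set with an accumulation point in the domain, then it converges locally uniformly. Applied to lines through a point of $U$, it shows that $\Lambda_\tau(x)$ converges for all real $x$ with $\|x\|<r$. Applied to $t\mapsto\Lambda_\tau(t1_V)$, it shows that all the Taylor coefficients of this function converge.

Write $R_i=R_i^\tau(V)$, and let $v_i\in\{0,1\}$ be the value of $1_V$ on $V_i$. As in (\ref{LM}), the value of $\Lambda_\tau(t1_V)$ on $V_j$ is $\int\ln(1-tp)\,\rmd m_j(p)$, where
\[
m_j=[R_j-v_j]+\sum_i\alpha^\tau_{ij}\,([R_i]-[R_i-v_i]).
\]
These measures have mass one, total variation at most $1+2C$, and support in $[-C-1,C]$. Each of their moments converges uniformly, as a function on $K$. By the Weierstrass approximation theorem, the same holds for the integral of any continuous function. In particular,
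\[
\int\rme^{2\pi\rmi p}\,\rmd m_j(p)=\rme^{2\pi\rmi R_j}
\]
converges uniformly, which is the convergence modulo integers. Under the last hypothesis of the theorem, $R^\tau(V)$ itself converges. Then $A_\tau x$ converges for all $x$, so $y_\tau$ converges and (a) holds.
\end{proof}

The integer ambiguity does occur. Let $K$ consist of two copies of $[0,1]$. Let the matrix (\ref{ex}), or its transpose, act between the two copies of each point. Use the cell averages of the first operator when the number of cells is even, and those of the second when it is odd. The populations converge to $z_s(k)/[1+z_0(k)+z_1(k)]$, $s=0,1$, while the sums (\ref{RS}) have no limit.

\section{The limit at all temperatures}\label{limit}

From now on the prescription satisfies (a)--(c) of theorem \ref{T2}, with the operator $A$. I will show that $A$ determines the pressure also outside the dilute regime. Define
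\begin{equation}\label{P}
\fl P(h)=\sup_xF(x),\qquad F(x)=\int[f(x,1-Ax)+hx]\,\rmd\sigma ,
\end{equation}
where $x$ ranges over the bounded functions with $x\ge0$ and $Ax\le1$. Let $F_\tau$ and $P_\tau$ be the corresponding quantities (\ref{F}) for the division $\tau$. One hypothesis is needed to exclude Bose condensation and collapse.

\medskip\noindent
(S) \textit{There are $\delta_0,M>0$ such that, for all sufficiently fine $\tau$ and all $\tilde h$ with $\|\tilde h-h\|\le\delta_0$, the function $F_\tau$ at $\tilde h$ has a maximizer with $x\le M$.}
\medskip

By lemma \ref{dilute}, (S) holds in the dilute regime. There are two other simple sufficient conditions.

First, (S) holds if all $\alpha^\tau_{ij}\ge0$ and $\sup h<0$; this includes bosons. Take $\delta_0=-\frac12\sup h$ and $M=1/(\rme^{\delta_0}-1)$. Replacing $x$ by $\min(x,M)$ cannot decrease $y$, and always $y\le1$. Moreover, $f(s,y)+\tilde hs$ decreases in $s$ for $s\ge M$. So the supremum is attained on the compact set of admissible $x\le M$.

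Second, (S) holds \textit{for every} $h$ if each division admits numbers $0<\theta_i\le M$ such that
\begin{equation}\label{dom}
\alpha^\tau_{ii}\theta_i-\sum_{j\ne i}\max(-\alpha^\tau_{ij},0)\frac{G_j}{G_i}\theta_j\ge1\qquad\mbox{for all } i.
\end{equation}
Indeed, the inequality $(A_\tau x)_i\le1$, in a cell where $x_i/\theta_i$ is largest, gives $x\le\theta$ for all admissible $x$.

Suppose, for instance, that $A=a+B_+-B_-$, where $a$ is a function and $B_\pm$ preserve positivity. Its cell averages satisfy (\ref{dom}) on fine divisions if $a\theta-B_-\theta\ge1$ for some positive step function $\theta$. This covers all non-negative mutual statistics with $\inf a>0$. It covers the delta Bose gas on a finite band, for which $a=1$ and $\|B_-\|<1$. It also covers the quantum Hall parameters considered in \cite{A10}, namely $\alpha_{++}=2-1/m$ and $\alpha_{+-}=-\alpha_{-+}=\alpha_{--}=1/m$, with $\theta_+=1$ and $\theta_-=m+1$.

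\begin{theorem}\label{T3}
Assume (S), and put $G_*=\min_iG_i$.

(i) For every $\varepsilon>0$ there are $\tau_0$ and $G^0$ such that
\[
|L^{-1}\ln\cZ-P(h)|<\varepsilon
\]
for every refinement of $\tau_0$ and every $L$ with $G_*\ge G^0$.

(ii) The supremum (\ref{P}) is attained at some $x\le M$. With $\varphi(u)=-\ln(1-\rme^{-u})$,
\begin{equation}\label{dual}
P(h)=\inf_u\int\left\{u+M\max[h+\varphi(u)-A^*u,\,0]\right\}\rmd\sigma ,
\end{equation}
where $u$ ranges over the bounded functions with $\inf u>0$.

(iii) Let $g\in L^\infty$ have cell averages $g_i$. Let $[g_-,g_+]$ be the range of $\int gx\,\rmd\sigma$ over the maximizers $x\le M$. For every $\varepsilon>0$ there is a $c>0$ such that, for sufficiently fine $\tau$ and large $G_*$, the grandcanonical probability that $L^{-1}\sum_ig_iN_i$ lies outside $[g_--\varepsilon,g_++\varepsilon]$ is at most $2\rme^{-cL}$.
\end{theorem}
\begin{proof}
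The proof combines standard convexity arguments with an estimate of (\ref{W}) that is uniform in the division.

\textit{Step 1: $P_\tau\to P$.} Let $x$ be bounded and admissible, and put $x^\delta=(1-\delta)x$, with $0<\delta<1$. Then $Ax^\delta\le1-\delta$. Since $E_\tau x^\delta\to x^\delta$ and $A_\tau x^\delta\to Ax^\delta$ uniformly, $E_\tau x^\delta$ is admissible for fine $\tau$. Using concavity and $F(0)=0$, we get
\[
\liminf P_\tau\ge F(x^\delta)\ge(1-\delta)F(x).
\]
Hence $\liminf P_\tau\ge P$.

For the converse, choose maximizers $x_\tau\le M$. Pass to a subnet along which $P_\tau$ tends to its upper limit and $x_\tau$ converges weakly in $L^2$ to some $x$. For bounded $u$,
\begin{equation}\label{weak}
\int uA_\tau x_\tau\,\rmd\sigma=\int x_\tau A^*_\tau u\,\rmd\sigma\to\int uAx\,\rmd\sigma .
\end{equation}
The functions $y_\tau=1-A_\tau x_\tau$ are uniformly bounded, so they converge weakly to $1-Ax$. On the closed convex set $0\le x\le M$, $0\le y\le1+CM$, the functional $\int[f(x,y)+hx]\,\rmd\sigma$ is concave and continuous in $L^2$. It is therefore weakly upper semicontinuous. Thus $x$ is admissible and $\limsup P_\tau\le F(x)\le P$.

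This proves the convergence and the existence of a maximizer $x\le M$. The argument applies to every $\tilde h$ in (S), and the bound on the maximizers makes $P$ Lipschitz there, with constant $M$.

\textit{Step 2: comparison with $\cZ$.} For integer $N\ge0$ and real $Y\ge0$,
\[
\ln\frac{(N+Y)!}{N!\,Y!}=\sum_{l=1}^N\ln\left(1+\frac Yl\right),\qquad
f(N,Y)=\int_0^N\ln\left(1+\frac Ys\right)\rmd s .
\]
The integrand decreases, and $f(1,Y)\le1+\ln(1+Y)$. Hence
\begin{equation}\label{stirling}
f(N,Y)-1-\ln(1+Y)\le\ln\frac{(N+Y)!}{N!\,Y!}\le f(N,Y).
\end{equation}
Put $\eta=(C+1)/G_*$. For $x_i=N_i/G_i$, the ratio $Y_i/G_i$ differs from $1-(A_\tau x)_i$ by at most $\eta$. So, if the configuration is admissible, $x/(1+\eta)$ is admissible. The monotonicity and homogeneity of $f$ then give, for $0<\delta\le\delta_0$,
\[
\ln W+\sum_i(h_i+\delta)N_i\le L(1+\eta)P_\tau(h+\delta).
\]
There are at most $L/G_*$ cells. Summing $\exp(-\delta\sum_iN_i)$ over all particle numbers, we obtain
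\begin{equation}\label{upper}
L^{-1}\ln\cZ\le(1+\eta)P_\tau(h+\delta)+\varphi(\delta)/G_* .
\end{equation}

For the lower bound, take a maximizer $x\le M$ of $F_\tau$, and let $N_i$ be the integer part of $(1-\delta)G_ix_i$. Then $Y_i/G_i$ differs by at most $(2C+1)/G_*$ from $1-(1-\delta)(A_\tau x)_i$, which is at least $\delta$. This configuration is therefore admissible for large $G_*$. The function $f$ is uniformly continuous on bounded sets, and the errors in (\ref{stirling}) add up to $O(L\,G_*^{-1}\ln G_*)$. Keeping only this term of $\cZ$ gives
\begin{equation}\label{lower}
L^{-1}\ln\cZ\ge(1-\delta)P_\tau(h)-o(1),
\end{equation}
where $o(1)\to0$ as $G_*\to\infty$, uniformly in $\tau$. Now choose $\delta$ small, then $\tau_0$ by step 1, and then $G^0$. This proves (i).

\textit{Step 3: the dual formula.} For $x\ge0$, the infimum of $sy+x\varphi(s)$ over $s>0$ is $f(x,y)$ if $y\ge0$, and $-\infty$ if $y<0$. For $x,y>0$ it is attained at $s=\ln(1+x/y)$. Consider
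\begin{equation}\label{lagr}
\fl \int\{u(1-Ax)+x[h+\varphi(u)]\}\,\rmd\sigma=\int\{u+x[h+\varphi(u)-A^*u]\}\,\rmd\sigma .
\end{equation}
Take for $u$ the pointwise minimizer in $[1/l,l]$ and let $l\to\infty$. By monotone convergence, the infimum of (\ref{lagr}) over $u$ is $F(x)$ for admissible $x$, and $-\infty$ otherwise.

The expression (\ref{lagr}) is convex in $u$. It is affine and weakly continuous in $x$ on the weakly compact convex set $0\le x\le M$. Under these hypotheses Fan's minimax theorem \cite{Fan} allows us to exchange $\max_x$ and $\inf_u$. Maximizing the right-hand side over $x$ gives (\ref{dual}).

\textit{Step 4: concentration.} For small $t>0$, (S) holds also at $h+tg$. Let $x_t\le M$ be a maximizer there. Then
\[
P(h+tg)-P(h)\le t\int gx_t\,\rmd\sigma .
\]
As $t\to0$, the value of $F(x_t)$ at $h$ tends to $P(h)$. By upper semicontinuity, every weak cluster point of $x_t$ is a maximizer at $h$. We can therefore fix $t$ so that $\int gx_t\,\rmd\sigma\le g_++\varepsilon/2$. Chebyshev's inequality bounds the probability of the upper tail by
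\[
\rme^{-tL(g_++\varepsilon)}\,\cZ(h+tg)/\cZ(h).
\]
Applying (i) to both partition functions, with accuracy $t\varepsilon/8$, bounds this by $\rme^{-t\varepsilon L/4}$. The lower tail follows by changing the sign of $g$.
\end{proof}

The division $\tau_0$ in this theorem may have cells of complicated shape. For the operators usually met in applications, any small cells can be used.

\begin{corollary}
Let $K$ be a finite number of copies of a compact metric space, each carrying the same Borel measure of full support. Let $A$ have the form (\ref{ansatz}), where $x$ is now a vector with one component for each copy. Assume that $a(k)$ is a continuous matrix, and that $b$ is a bounded matrix kernel such that $k\mapsto b(k,\cdot)$ is continuous in $L^1$. Use the parameters (\ref{avg}). Then $L^{-1}\ln\cZ\to P(h)$ along every sequence of divisions and volumes for which (S) holds, the largest diameter of a cell tends to zero, and $G_*\to\infty$.
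\end{corollary}
\begin{proof}
Along such a sequence $E_\tau\to{\rm id}$ strongly in $L^1$. The operators $A$ and $A^*$ are bounded on $L^1$, so $A_\tau^*u\to A^*u$ in $L^1$, which is enough for (\ref{weak}). Step 2 is unchanged, so only the lower bound of step 1 needs attention.

If $x\ge0$ is continuous and $Ax\le1-\delta$, then $E_\tau x\to x$ uniformly. Hence $A_\tau x\le1$ eventually, and $F_\tau(E_\tau x)\to F(x)$ by bounded convergence.

For a bounded $x\ge0$ with $Ax\le1-\delta$, take a continuous partition of unity $\{\psi_l\}$ with small supports. On each component define
\[
Qx=\sum_l\psi_l\,\frac{\int\psi_lx\,\rmd\sigma}{\int\psi_l\,\rmd\sigma}.
\]
The operator $Q$ preserves positivity, constants and integrals, and $Qx\to x$ in $L^1$ as the supports shrink. Let $B$ be the integral part of $A$. The three functions $aQx-Q(ax)$, $B(Qx-x)$ and $Bx-QBx$ tend to zero uniformly. This follows, respectively, from the continuity of $a$, the boundedness of $b$ and the continuity of $Bx$. Their sum is $AQx-QAx$, and $QAx\le1-\delta$. So eventually the continuous function $Qx$ satisfies $AQx\le1-\delta/2$, and $F(Qx)\to F(x)$.
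\end{proof}

The definition of admissibility cannot be relaxed in theorem \ref{T3}. One might allow $Y_i<0$ for an \textit{empty} species and give that species the weight one. To see what happens, take three copies of $[0,1]$, a constant fugacity $z$, and the cell averages of
\[
(Ax)_s(k)=\sum_{s'\le s}x_{s'}(k),\qquad s=1,2,3 .
\]
Every division has a refinement in which the three copies are divided in the same way. For such a division the relaxed rule adds no configurations, because an empty species has the same $Y$ as the preceding one. The entropy is multinomial, and the pressure is $\frac13\ln(1+3z)$.

Now halve the cells of copies 1 and 3 in the same way, and leave copy 2 unchanged. Put $x_2=1/2$ everywhere, $(x_1,x_3)=(1,0)$ in the first halves, and $(x_1,x_3)=(0,1/2)$ in the second halves. The only cells with $y<0$ are empty. After multiplication by $1-\delta$ and rounding, the relaxed rule allows this configuration for large $L$, and its weight is at least one. The pressure is therefore at least $\frac5{12}\ln z$, which exceeds $\frac13\ln(1+3z)$ for $z\ge100$. Both kinds of division occur among the refinements of any $\tau_0$, so the relaxed rule has no thermodynamic limit.

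Finally, I compare these results with the integral equation of \cite{A07}. Suppose that bounded functions $u$ and $n$, with $\inf u>0$ and $n\ge0$, satisfy
\begin{equation}\label{inteq}
A^*u=h+\varphi(u),\qquad n=(\rme^u-1)(1-An).
\end{equation}
By (\ref{lagr}), $F(x)\le\int u\,\rmd\sigma$ for all admissible $x$, with equality at $x=n$. So $n$ is an equilibrium state and $P=\int u\,\rmd\sigma$. For the operator (\ref{ansatz}) and $\tilde n=\rme^u-1$, the first equation in (\ref{inteq}) is
\begin{equation}
\fl \beta[\mu(k)-\epsilon(k)]+\ln\frac{[1+\tilde n(k)]^{1-a(k)}}{\tilde n(k)}
=\int b(k',k)\ln[1+\tilde n(k')]\,\rmd\sigma(k'),
\end{equation}
which is Anghel's equation, with $\sigma$ the bare density of states.

In the dilute regime, lemma \ref{dilute} provides a solution of (\ref{inteq}). At low temperatures there may be none. For the first splitting of (\ref{ex}), the equations give $n_0=z_0/(1+z_0+z_1)$, and hence $n_{1a}<0$ when $z_0>1+z_1$. That system satisfies (\ref{dom}), so its pressure is still given by (\ref{P}) and (\ref{dual}).

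\section{Conclusions}

I found all the splittings of species that preserve the equilibrium populations of a FES gas. Unless the statistics matrix is resonant, they are exactly those that satisfy both (\ref{col}) and (\ref{row}). The first of these rules is not sufficient by itself.

In a quasi-continuous system with bounded parameters, the densities of particles and of available states in the dilute gas have a limit if and only if the two rules hold asymptotically. The parameters then define an exclusion operator, and every such operator occurs. Under the hypothesis (S), this operator determines the pressure at all temperatures, however the cells are refined, provided that their dimensions diverge.

These results assume a finite total density of states per unit volume, and therefore an energy cutoff in most applications. The limit theorem does not cover Bose-condensed phases or parameters that depend on the populations.

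\end{document}
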